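\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\re}{\mathbb R}
\newcommand{\ren}{\mathbb R^N}
\renewcommand{\O}{\Omega}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Uniqueness threshold for the fractional $p$-Laplacian]
{On the sharp uniqueness class for the fractional $p$-Laplacian parabolic problem with $L^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider distributional solutions of
$$
(P)\left\{\begin{array}{rcll}
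u_t+(-\Delta)^s_pu&=&f&\text{ in }\O_T=\O\times(0,T),\\
u&\ge&0&\text{ in }\O_T,\\
u&=&0&\text{ in }(\ren\setminus\O)\times(0,T),\\
u(\cdot,0)&=&u_0&\text{ in }\O,
\end{array}\right.
$$
with nonnegative integrable data, whose truncations $T_k(u)$ have finite energy $E_u(k)$. We ask when
they are unique without an entropy condition.

If $p\ne2$ and $sp>1$, there are infinitely many such solutions for all data. If moreover
$sp>1+N(2-p)$, a bound $E_u(k)\le Cg(k)$, with $g$ a regular gauge, gives uniqueness if and only if
$\int^\infty g(k)k^{-2-1/N}dk<\infty$. The critical growth is thus $k^{1+1/N}$, independently of $s$
and $p$. This includes the local case $s=1$ for $p>2-\frac1{N+1}$, $p\neq 2$. If $sp<1$ and $p\ge2$,
uniqueness holds with no restriction on the growth. We also give stationary counterexamples.
\end{abstract}
\maketitle

\section{Introduction.}

Let $\O\subset\ren$, $N\ge2$, be a bounded Lipschitz domain, and let $p>1$ and $0<s\le1$. Our subject
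is the problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
u_t+(-\Delta)^s_pu&=&f&\text{ in }\O_T=\O\times(0,T),\\
u&\ge&0&\text{ in }\O_T,\\
u&=&0&\text{ in }(\ren\setminus\O)\times(0,T),\\
u(\cdot,0)&=&u_0&\text{ in }\O,
\end{array}\right.
\end{equation}
where $0\le f\in L^1(\O_T)$, $0\le u_0\in L^1(\O)$,
$$
(-\Delta)^s_pu(x)=\text{P.V.}\int_{\ren}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy
\quad\text{if }s<1,
$$
and $(-\Delta)^1_pu=-\operatorname{div}(|\nabla u|^{p-2}\nabla u)$.

In the local case, the $L^1$ theory was built in \cite{B6} for the elliptic equation and in
\cite{BM}, \cite{Pri} for the parabolic one; see also the survey \cite{K}. One finds a distributional
solution whose truncations have finite energy, and one adds an entropy or renormalization condition
to prove uniqueness. The usual reason given for the additional condition is Serrin's example \cite{Se},
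which needs a discontinuous coefficient. For the $p$-Laplacian itself, distributional solutions close
to the energy class have finite energy \cite{IS}, \cite{KL}, while Colombo and Tione \cite{CT}
constructed continuous ones of infinite energy. Being locally bounded, the latter do not have
truncations of finite energy, so they lie outside the class in which the $L^1$ theory is set.

In the nonlocal case, energy solutions are studied in \cite{MRT} and \cite{VAZ}, the stationary
problem with measure data in \cite{KMS}, and distributional solutions close to the energy class in
\cite{Sch}. Abdellaoui, Attar, Bentifour and Peral \cite{AABP} proved that \eqref{P} has a weak
solution, obtained as a limit of approximations (SOLA), with $T_k(u)\in L^p(0,T;W^{s,p}_0(\O))$ for
all $k$, and that it is an entropy solution. Teng, Zhang and Zhou \cite{TZZ} proved that entropy and
renormalized solutions are unique.

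Our goal is to decide whether the entropy condition is needed. To our knowledge this was not known,
even for $s=1$. Let $E_u(k)$ be the energy of $T_k(u)$; the SOLA satisfies $E_u(k)\le Ck$. For weak
solutions with $E_u(k)<\infty$ for all $k$, which satisfy the lateral condition in the sense of
Definition \ref{class}, we prove the following.
\begin{itemize}
\item If $sp<1$ and $p\ge2$, the SOLA is the only solution.
\item If $sp>1$ and $p\ne2$, solutions are dense among all nonnegative continuous curves in $L^1(\O)$
starting from $u_0$. This is so even for $f=0$ and $u_0=0$.
\item If $sp>\max\{1,1+N(2-p)\}$ and $p\ne2$, the bound $E_u(k)\le Cg(k)$ singles out the SOLA if and
only if
$$\int_1^\infty\frac{g(k)}{k^{2+1/N}}\,dk<\infty .$$
In particular, $E_u(k)\le Ck^\gamma$ gives uniqueness exactly for $\gamma<1+\frac1N$.
\end{itemize}

The uniqueness proof regularizes the equation in space, as DiPerna and Lions \cite{DL} did for
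transport equations. The difficulty is the flux produced where $u$ is large but its local averages
are not. For $sp<1$ we show that this flux has a favorable sign, in the spirit of the work of Dahlberg
and Kenig \cite{DK} on nonnegative solutions of the porous medium equation.

The counterexamples come from convex integration. We borrow from fluid mechanics the use of thin tubes
\cite{MSz}, of concentrated travelling blocks \cite{MSa}, of positive perturbations with a small
corrector \cite{BCD}, and of a single block whose size changes along its path \cite{BCK}, \cite{CCK}.
What makes such a scheme possible for a monotone scalar equation is that, for $p\ne2$, an asymmetric
bump has nonzero total flux.

Section \ref{s2} contains the definitions and the properties of the SOLA. Uniqueness is proved in
Section \ref{s3} and nonuniqueness in Section \ref{s4}. Section \ref{s5} treats the stationary
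equation and lists the cases that remain open.

\section{Preliminaries and functional setting}\label{s2}

We write $\a=sp$, $A(\xi)=|\xi|^{p-2}\xi$, $T_k(r)=\max\{-k,\min\{r,k\}\}$ and
$d(x)=\operatorname{dist}(x,\ren\setminus\O)$. Functions on $\O$ are extended by zero. If $s<1$, put
$$
K(\xi)=|\xi|^{-N-\a},\qquad d\nu=K(x-y)\,dxdy,\qquad\delta h=h(x)-h(y),
$$
and let $Dh=\delta h/|x-y|$ and $d\sigma=\frac12|x-y|^pd\nu$ on $\re^{2N}$. If $s=1$, let
$Dh=\nabla h$ and $d\sigma=dx$ on $\ren$. In both cases we set
$$
[h]^p=\int|Dh|^pd\sigma,\qquad\Phi(h)=\int|Dh|^{p-1}d\sigma,\qquad
\cE(h,\varphi)=\int A(Dh)\cdot D\varphi\,d\sigma .
$$
The space $W^{s,p}_0(\O)$ consists of the $h\in W^{s,p}(\ren)$ that vanish outside $\O$. For functions
of $(x,t)$ we put
$$\tn h^p=\int_0^T[h(t)]^pdt,\qquad E_u(k)=\tn{T_ku}^p .$$
As in \cite{AABP}, $u\in\mathcal T^{s,p}_0(\O_T)$ means that $T_ku\in L^p(0,T;W^{s,p}_0(\O))$ for all
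$k>0$. If $s=1$, $\nabla u$ is then defined as $\nabla T_ku$ on $\{|u|<k\}$, see \cite{B6}.

\begin{Definition}
A function $0\le u\in C([0,T];L^1(\O))\cap\mathcal T^{s,p}_0(\O_T)$ with $u(0)=u_0$ is a weak solution
of \eqref{P} if $|\delta u|^{p-1}\min\{1,|x-y|\}\in L^1(d\nu\,dt)$ when $s<1$,
$|\nabla u|^{p-1}\in L^1(\O_T)$ when $s=1$, and
\begin{equation}\label{weak}
-\iint_{\O_T}u\varphi_t+\int_0^T\cE(u,\varphi)\,dt-\iint_{\O_T}f\varphi=0
\quad\text{for all }\varphi\in C_c^\infty(\O_T).
\end{equation}
\end{Definition}

For $\a>1$ the integrability condition is equivalent to $\int_0^T\Phi(u)dt<\infty$.

\begin{Definition}\label{class}
We denote by $\cS$ the set of weak solutions such that
\begin{equation}\label{B}
\begin{aligned}
&\iint_{\O_T}u^{p-1}d^{-\a}<\infty&&\text{if }s<1,\\
&\iint_{\{u>1,\ d>r\}}u^{p-1}d^{-p}=o\big(\log\tfrac1r\big)\text{ as }r\to0&&\text{if }s=1.
\end{aligned}
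\end{equation}
A gauge is a function $g:[1,\infty)\to(0,\infty)$ such that $g(k)/k$ is nondecreasing and
$g(k)/k^{1+1/N}$ is nonincreasing. We let $\cS_g$ be the set of $u\in\cS$ with
$\sup_{k\ge1}E_u(k)/g(k)<\infty$.
\end{Definition}

\begin{remark}
Condition \eqref{B} is part of the Dirichlet condition. For $s<1$ we have
$\int_{\ren\setminus\O}K(x-y)dy\asymp d(x)^{-\a}$, so it says that only a finite mass jumps out of
$\O$. Some condition of this kind is necessary: for $p=2$ and $s<\frac12$, the function
$(1-|x|^2)^{s-1}$ is $s$-harmonic in the unit ball \cite{Ab} and its truncations have finite energy.
For $s=1$, Hardy's inequality shows that the level $1$ in \eqref{B} can be replaced by any positive
level.
\end{remark}

We shall use two elementary inequalities. For every $\e>0$,
\begin{equation}\label{alg}
|A(\xi+\xi')-A(\xi)|\le\e|\xi|^{p-1}+C_\e|\xi'|^{p-1}.
\end{equation}
For $h_1,h_2\ge0$ we have $T_k(h_1+h_2)=T_k(T_kh_1+T_kh_2)$, and hence
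\begin{equation}\label{sub}
[T_k(h_1+h_2)]\le[T_kh_1]+[T_kh_2].
\end{equation}

\begin{Lemma}\label{kappa}
Let $0\le u\in L^\infty(0,T;L^1(\O))\cap\mathcal T^{s,p}_0(\O_T)$ and define
$$
\kappa_k(x,t)=k^{-p}\int_{\ren}|\delta T_ku|^pK(x-y)\,dy\ \ (s<1),\qquad
\kappa_k=k^{-p}(\mathcal M|\nabla T_ku|)^p\ \ (s=1),
$$
where $\mathcal M$ is the maximal operator in $x$. Then:
\begin{enumerate}
\item $\kappa_k\le2^p\kappa_{2k}$ and $\iint\kappa_k\le Ck^{-p}E_u(k)$;
\item for a.e. $(x,t)\in\{u>k\}$, if $\{u(t)\le k/2\}$ fills a fraction $\vartheta$ of a ball
$B_r(x)$, then $\kappa_k(x,t)\ge c\,\vartheta^pr^{-\a}$;
\item $|\{u>k\}|\le Ck^{-p-\a/N}E_u(k)$, with $C$ depending on $\sup_t\|u(t)\|_1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $s<1$, (1) and (2) follow from the definition. For $s=1$ they follow from the maximal theorem and
the inequality $\int_{B_r(x)}|h(x)-h(y)|dy\le Cr^{N+1}\mathcal M|\nabla h|(x)$. Since
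$|\{u(t)>k/2\}|\le C/k$, we may take $r=Ck^{-1/N}$ and $\vartheta=\frac12$ in (2). Thus
$\kappa_k\ge ck^{\a/N}$ on $\{u>k\}$, and (3) follows from (1).
\end{proof}

Let $v_j$ be the energy solution with data $(T_jf,T_ju_0)$, see \cite{Lio}. The $v_j$ are bounded and
nonnegative, they increase with $j$, and they converge in $C([0,T];L^1(\O))$ to the SOLA $\bar u$;
this follows from the comparison principle and the $L^1$ contraction, as in \cite{AABP}. If $s=1$, a
subsequence of $\nabla v_j$ converges a.e. to $\nabla\bar u$, see \cite{BM}.

\begin{Lemma}\label{sola}
We have $E_{\bar u}(k)\le Ck$ for all $k>0$, and $\bar u\in\cS_g$ for every gauge $g$. Each $v_j$
satisfies \eqref{B}.
\end{Lemma}
\begin{proof}
Testing with $T_kv_j$ gives
\begin{equation}\label{apr}
E_{v_j}(k)\le\int_0^T\cE(v_j,T_kv_j)\,dt\le\iint fT_k\bar u+\int u_0T_ku_0 .
\end{equation}
The right side is at most $Ck$, it is $o(k)$ as $k\to\infty$, and it also bounds $E_{\bar u}(k)$.

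If $s<1$, the integral of $|\delta v_j|^{p-1}\min\{1,|x-y|\}\,d\nu\,dt$ over the set where
$k<\max\{v_j(x,t),v_j(y,t)\}\le2k$ is at most
$$CE_{v_j}(2k)^{1/p'}|\{v_j>k\}|^{1/p}\le Ck^{-s/N},$$
by H\"older's inequality and Lemma \ref{kappa}. If $s=1$, the same bound holds for the integral of
$|\nabla v_j|^{p-1}$ over $\{k<v_j\le2k\}$. Below any fixed level, $A(Dv_j)$ is bounded in $L^{p'}$.
By Vitali's theorem, $\bar u$ is a weak solution.

If $s<1$, divide \eqref{apr} by $k$, keep only the pairs with one point outside $\O$, and let $k\to0$.
This gives \eqref{B} uniformly in $j$, and hence for $\bar u$. If $s=1$, Hardy's inequality gives
$$\iint_{\{k<\bar u\le2k\}}\bar u^{p-1}d^{-p}\le CE_{\bar u}(k)/k\to0 .$$
Sum this over the dyadic $k\in[1,r^{-N}]$. The set $\{\bar u>r^{-N},\,d>r\}$ contributes $O(1)$ by
Lemma \ref{kappa}(3). So \eqref{B} holds for $\bar u$, and therefore for $v_j\le\bar u$.
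\end{proof}

\section{Uniqueness of weak solutions}\label{s3}

We prove here the following result.

\begin{Theorem}\label{uniq}
Let $u\in\cS$, and assume one of the following conditions:
\begin{itemize}
\item[(a)] $sp>\max\{1,1+N(2-p)\}$ and $\displaystyle\int_1^\infty E_u(k)k^{-2-1/N}dk<\infty$;
\item[(b)] $sp<1$ and $p\ge2$.
\end{itemize}
Then $u=\bar u$.
\end{Theorem}

Since $\a\le p$ and $N\ge2$, we note that
\begin{equation}\label{pbig}
\a>1+N(2-p)\quad\Longrightarrow\quad p>2-\tfrac1{N+1}>1+\tfrac1N .
\end{equation}

We begin by regularizing the equation. In case (a), let $\rho(x)=ce^{-|x|}$ with $\int\rho=1$. In case
(b), let $\rho$ be the kernel of $e^{-L}$, where $Lh(x)=\int\delta h\,K(x-y)dy$. For this kernel it is
known \cite{BG}, \cite{BJ} that
\begin{equation}\label{stable}
\rho(x)\asymp(1+|x|)^{-N-\a},\qquad|\nabla\rho(x)|\le C\rho(x)/(1+|x|).
\end{equation}
In both cases $|\nabla\rho|\le C\rho$ and $\rho+|x||\nabla\rho|\le C(1+|x|)^{-N-\a}$. Write
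$\rho_\ell=\ell^{-N}\rho(\cdot/\ell)$ and $h_\ell=\rho_\ell*h$, the convolution being in $x$. Then
\begin{equation}\label{moll}
[h_\ell]\le\min\{[h],\,C\ell^{-s}\|h\|_p\},\qquad\|h_\ell-h\|_p\le C\ell^s[h].
\end{equation}

Let $(v,\tilde f)$ be either $(0,f)$ or $(v_j,f-T_jf)$, and put $w=u-v$. Fix a Lipschitz function
$0\le\eta\le1$ with compact support in an open set $U\Subset\O$, and $\zeta\in C_c^\infty(\O)$ with
$0\le\zeta\le1$ and $\zeta=1$ on $U$. Let $\beta$ be a bounded Lipschitz function which vanishes on
$[k_\beta,\infty)$, $k_\beta>0$, and let $B(r)=\int_0^r\beta$. Constants may depend on all these
objects and on $u$, but not on the small parameter $\ell$. Define
$$V=(\zeta w)_\ell,\qquad\Psi=(\eta\beta(V))_\ell .$$
By approximation we may test the equations of $u$ and $v$ with $\zeta\rho_\ell(\cdot-z)$. So $V(z,t)$
is absolutely continuous in $t$. Multiply its derivative by $\eta(z)\beta(V(z,t))$ and integrate. As
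$(1-\zeta)\Psi=O(\ell^\a)$ in $W^{1,\infty}(\ren)$, we obtain
\begin{equation}\label{reg}
\int\eta B(V)\,dx\Big|_0^t+\int_0^t\big(\cE(u,\Psi)-\cE(v,\Psi)\big)
=\int_0^t\!\!\int\tilde f\Psi+O(\ell^\a).
\end{equation}
As $\ell\to0$, $\Psi$ stays bounded and tends to $\eta\beta(w)$ in $L^p$.

We split $\cE(u,\cdot)=\cE^{\le k}+\cE^{>k}$, where
$$
\cE^{>k}(\varphi)=\iint_{\{u(x)>\max(k,u(y))\}}(\delta u)^{p-1}\delta\varphi\,d\nu
\quad\text{or}\quad\cE^{>k}(\varphi)=\int_{\{u>k\}}A(\nabla u)\cdot\nabla\varphi,
$$
according as $s<1$ or $s=1$. By H\"older's inequality,
\begin{equation}\label{low}
\int_0^T|\cE^{\le k}(\varphi)|\,dt\le E_u(k)^{1/p'}\tn\varphi .
\end{equation}

Let $M=k_\beta+\|v\|_\infty+1$ and define, at each time,
$$G_k=\{z\in\supp\eta:(T_ku)_\ell(z)\le M\},\qquad\chi_k=(\one_{G_k})_\ell .$$
On $\supp\eta$ we have $V=u_\ell-v_\ell+O(\ell^\a)$, so $u_\ell\le M$ wherever $\eta\beta(V)\ne0$.
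Hence, for every $k$,
\begin{equation}\label{chi}
|\Psi|+\ell|\nabla\Psi|\le C\chi_k,\qquad\chi_k(y)\le C\chi_k(x)\ \text{ if }|x-y|\le\ell .
\end{equation}
By Chebyshev's inequality there is $m_0\ge M$ such that, for $k\ge k_0:=2m_0$,
\begin{equation}\label{half}
\{u\le m_0\}\text{ fills at least half of }B_\ell(z)\text{ whenever }z\in G_k .
\end{equation}
If $s<1$, it follows that for $k\ge k_0$
\begin{equation}\label{lam}
\ell^{-\a}\chi_k(x)+\int_{|x-y|>\ell}\chi_k(y)K(x-y)\,dy\le C\lambda(x),\qquad
\lambda(x):=\int_{U\cap\{u\le m_0\}}K(x-y)\,dy .
\end{equation}
Indeed, the left side is at most $C\int_{G_k}(\ell+|x-z|)^{-N-\a}dz$, and $\one_{G_k}(z)$ is at most
twice the average of $\one_{U\cap\{u\le m_0\}}$ over $B_\ell(z)$.

\begin{Lemma}\label{L1}
With $L^p$ norms taken in $(x,t)$,
$$
\tn\Psi\le C+C\ell^{-s}\|\eta(\beta(V)-\beta(w))\|_p
\le C+C\Big(\ell^{-\a}\int_{k_0}^\infty\iint_{\{u>k\}}\chi_k\,dxdt\,dk\Big)^{1/p}.
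$$
\end{Lemma}
\begin{proof}
We have $\beta(r-r')=\beta(T_Mr-r')$ for $r\ge0$ and $0\le r'\le\|v\|_\infty$. In particular
$\tn{\eta\beta(w)}<\infty$, and \eqref{moll} gives the first inequality. On $\supp\eta$,
$$
|\beta(V)-\beta(w)|\le C\big(\ell^\a+|v_\ell-v|+|(T_{k_0}u)_\ell-T_{k_0}u|+Z\big),
$$
where $Z=T_M(u_\ell)-T_M((T_{k_0}u)_\ell)$. The first three terms are $O(\ell^s)$ in $L^p$. Since
$\partial_k(T_ku)_\ell=(\one_{\{u>k\}})_\ell$,
$$0\le Z^p\le CZ\le C\int_{k_0}^\infty\one_{G_k}\,(\one_{\{u>k\}})_\ell\,dk .$$
We conclude by integrating, as $\rho$ is even.
\end{proof}

The exponent $1+\frac1N$ appears in the next lemma. Define the flux density
$$q(x,t)=\int_{\{u(y)<u(x)\}}(\delta u)^{p-1}|x-y|K(x-y)\,dy\ \ (s<1),\qquad q=|\nabla u|^{p-1}\ \ (s=1),$$
and put $k_i=2^ik_0$.

\begin{Lemma}\label{L2}
In case (a), $\tn\Psi\le C$. Moreover, there are finite numbers $\omega_J\to0$, independent of
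$\ell$, such that
$$\sum_{i\ge J}\frac1\ell\iint_{\{k_i<u\le2k_i\}}q\,\chi_{k_i}\le\omega_J\qquad(J\ge0).$$
\end{Lemma}
\begin{proof}
Let $u(x,t)>k\ge k_0$. We may assume that $G_k\neq\emptyset$. Let $z$ be a point of $G_k$ nearest to
$x$, and write $|x-z|=R\ell$. We claim that, for $0\le a\le\a/N$,
\begin{equation}\label{claim}
\kappa_k(x,t)\ge c\,\ell^{-\a}(1+R)^{-C}(ke^{-R})^a .
\end{equation}
Since $\rho_\ell(\cdot-z)\ge c\ell^{-N}e^{-R}$ on $B_\ell(x)$, there is $C_1$ such that
$$|\{u>k/2\}\cap B_\ell(x)|\le\tfrac12C_1e^Rk^{-1}|B_\ell| .$$
If $ke^{-R}\ge C_1$, apply Lemma \ref{kappa}(2) with $r=\ell(C_1e^R/k)^{1/N}$ and
$\vartheta\ge\frac12$. Otherwise apply it with $r=(1+R)\ell$; by \eqref{half},
$\vartheta\ge\frac12(1+R)^{-N}$. This proves \eqref{claim}.

On the other hand, $\chi_k(x)\le C(1+R)^{N-1}e^{-R}$. Use \eqref{claim} first with $a=\a/N$, recalling
that $N\ge2$. Then use it with $a=(2+\frac1N-p)_+$, which is at most $\a/N$ by (a) and less than $1$
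by \eqref{pbig}. We get
\begin{equation}\label{two}
\chi_k\le C\ell\,k^{-1/N}\kappa_k^{1/\a},\qquad\chi_k\le C\ell^\a k^{p-2-1/N}\kappa_k
\qquad\text{on }\{u>k\}.
\end{equation}
The second inequality and Lemmas \ref{kappa} and \ref{L1} give
$$\tn\Psi^p\le C+C\int_{k_0}^\infty E_u(k)k^{-2-1/N}dk<\infty.$$

Next we show that
$$q\le Ck^{p-1}\kappa_{2k}\,\kappa_k^{-1/\a}\qquad\text{on }\{k<u\le2k\}.$$
For $s=1$ this follows from $|\nabla u|\le2k\kappa_{2k}^{1/p}$ and $\kappa_k\le2^p\kappa_{2k}$. For
$s<1$, split the integral defining $q$ at $|x-y|=r$. H\"older's inequality on the inner part, and
$\delta u\le2k$ and $\a>1$ on the outer part, give
$$q\le Ck^{p-1}\big(\kappa_{2k}^{1/p'}r^{1-s}+r^{1-\a}\big),$$
and we choose $r=\kappa_k^{-1/\a}$. Together with the first inequality in \eqref{two}, this yields
$$\frac1\ell\iint_{\{k<u\le2k\}}q\chi_k\le Ck^{-1-1/N}E_u(2k).$$
By (a), the right side is summable over $k=k_i$.
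\end{proof}

When $s<1$ we must also control the direct interaction between large and small values of $u$. A bound
of this type is an assumption in the definition of entropy solution in \cite{AABP}. Here we derive it
from the equation.

\begin{Lemma}\label{L3}
Let $s<1$. In both cases (a) and (b), for every $U'\Subset\O$ and $m\ge1$,
$$\iiint_{\{y\in U',\ u(y,t)\le m,\ u(x,t)>2m\}}u(x,t)^{p-1}\,d\nu\,dt<\infty .$$
\end{Lemma}
\begin{proof}
Take $v=0$, $\eta=1$ on $U'$, and $\beta(r)=(m+1-r)_+^2$ for $r\ge0$. The part of the integral where
$u(x,t)\le k_0$ is bounded by $CE_u(2m)$. So it suffices to show that
\begin{equation}\label{goal}
\iiint_{\{u(x,t)>k_0\}}u(x,t)^{p-1}\eta(y)\beta(u(y,t))\,d\nu\,dt<\infty .
\end{equation}
Now $\Psi\ge0$, and by \eqref{reg} and \eqref{low},
\begin{equation}\label{high}
-\int_0^T\cE^{>k_0}(\Psi)\,dt\le C+C\tn\Psi .
\end{equation}

\noindent\textbf{\emph{The case $sp>1$.}} By \eqref{chi}, for every $k$,
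\begin{equation}\label{dec}
\big|\delta\Psi+\Psi(y)\one_{\{|x-y|>\ell\}}\big|\le C\chi_k(x)|x-y|/\ell .
\end{equation}
Thus \eqref{high} and Lemma \ref{L2} bound, uniformly in $\ell$, the integral of
$(\delta u)_+^{p-1}\Psi(y)$ over $\{u(x,t)>k_0,\ |x-y|>\ell\}$. Fatou's lemma gives \eqref{goal}.

\smallskip
\noindent\textbf{\emph{The case $sp<1$.}} Put $\tau=\ell^\a$, so that $h_\ell=e^{-\tau L}h$, and let
$$Y(\tau)=\iint_{\{u>k_0\}}u^{p-1}\Psi .$$
We have $u^{p-1}\in L^1(\O_T)$ by \eqref{B}, and $\beta(u)=0$ on $\{u>k_0\}$. So $Y$ is bounded and
$Y(0+)=0$. By \eqref{stable} and Fatou's lemma, \eqref{goal} will follow from $Y(\tau)\le C\tau$. We
prove this in four steps.

\emph{Step 1.} As $\beta$ is convex on $[0,\infty)$, $L\beta(V)\le\beta'(V)LV$; this is the inequality
of \cite{CC}. Also $|\eta L\beta(V)-L(\eta\beta(V))|\le C$, because $\a<1$. Therefore
$$\partial_\tau\Psi=-L\Psi-\big(\eta\beta'(V)LV\big)_\ell\le-2L\Psi+C .$$

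\emph{Step 2.} For $u(x)>k_0$ put $b(y)=1-(1-u(y)/u(x))_+^{p-1}$. Then
$0\le b\le\min\{1,Cu(y)/u(x)\}$ and
$$
-\cE^{>k_0}(\Psi)=\int_{\{u>k_0\}}u(x)^{p-1}\Big(-L\Psi(x)-\int b(y)(\Psi(y)-\Psi(x))K(x-y)\,dy\Big)dx .
$$
We claim that the inner integral is at most $C\tau^{-1}u(x)^{-c_0}\Psi(x)$ for some $c_0\in(0,1)$.

Let $H_x(y)=(\rho(y)-\rho(x))_+K(x-y)/\rho(x)$. By \eqref{stable}, $H_x\le C\rho$ where
$|x-y|\ge\frac12(1+|x|)$. In the complementary ball, $\rho(y)\asymp\rho(x)$ and
$H_x(y)\le C|x-y|^{1-N-\a}/(1+|x|)$. Choose $\gamma>0$ with $(N+\a-1)(1+\gamma)<N$. Then
$$\int H_x^{1+\gamma}\rho^{-\gamma}dy\le C+C(1+|x|)^{-\a}\le C .$$
By H\"older's inequality and scaling, with $c_0=\gamma/(1+\gamma)$,
$$
\int b(y)\big(\rho_\ell(y-z)-\rho_\ell(x-z)\big)_+K(x-y)\,dy
\le C\tau^{-1}\rho_\ell(x-z)\,b_\ell(z)^{c_0}.
$$
Where $\eta\beta(V)\ne0$ we have $u_\ell\le M$, and so $b_\ell\le C/u(x)$. Multiplying by
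$\eta(z)\beta(V(z))$ and integrating in $z$ proves the claim.

By \eqref{chi} and \eqref{lam}, $\iint_{\{u>k_0\}}\Psi\le C\tau E_u(k_0)$. With $c_1=c_0/(p-1)$,
H\"older's inequality gives
$\iint_{\{u>k_0\}}u^{p-1-c_0}\Psi\le CY^{1-c_1}\tau^{c_1}$. Step 1 and \eqref{high} now yield
\begin{equation}\label{ode}
Y'(\tau)\le C+C(Y(\tau)/\tau)^{1-c_1}+C\tn\Psi .
\end{equation}

\emph{Step 3.} Write $V=V_1+V_2$ with $V_1=(\zeta T_{k_0}u)_\ell$ and $V_2=(\zeta(u-k_0)_+)_\ell$.
Since $|\partial_\tau\rho_\ell|\le C\rho_\ell/\tau$, $\int\partial_\tau\rho_\ell=0$ and
$\rho_\ell\le C\tau K$, we have $\|\partial_\tau V_1\|_p\le C\tau^{1/p-1}$ and
$|\partial_\tau V_2|\le CV_2/\tau$. As $p\ge2$, $|\beta'|^p\le C\beta$ on $[0,\infty)$; moreover
$V_2\le m+1$ where $\beta'(V)\ne0$. Hence
$$\|\eta\beta'(V)V_2\|_p^p\le C\iint\eta\beta(V)V_2=C\iint\zeta(u-k_0)_+\Psi\le CY(\tau).$$
Integrating $\eta\,\partial_\tau\beta(V)$ from $0$ to $\tau$ and using the first inequality of Lemma
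\ref{L1}, we find
\begin{equation}\label{psi}
\tn\Psi\le C+C\tau^{-1/p}\min\Big\{1,\int_0^\tau Y(\tau')^{1/p}\frac{d\tau'}{\tau'}\Big\}.
\end{equation}

\emph{Step 4.} Let $\vartheta=\max\{1-c_1,1/p\}<1$. We work on a fixed interval
$0<\tau\le\tau_0\le1$. As $Y$ is bounded, \eqref{ode} and \eqref{psi} give $Y'\le C\tau^{-\vartheta}$,
so $Y\le C\tau^{1-\vartheta}$. Suppose that $Y\le S\tau^{1-\e}$, with $S\ge1$ and $0<\e\le\vartheta$.
The same inequalities give $Y'\le C(S\tau^{-\e})^\vartheta$, and so
$$Y\le C_*S^\vartheta\tau^{1-\e\vartheta},$$
with $C_*\ge1$ independent of $S$ and $\e$. Iterating, we obtain $Y\le C_*^{1/(1-\vartheta)}\tau$.
\end{proof}

\begin{Lemma}\label{L4}
In both cases, if $\beta$ is bounded, Lipschitz, and constant near $+\infty$, then for all $t\le T$
\begin{equation}\label{ren}
\int\eta B(w)\,dx\Big|_0^t+\int_0^t\big(\cE(u,\eta\beta(w))-\cE(v,\eta\beta(w))\big)
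=\int_0^t\!\!\int\tilde f\eta\beta(w),
\end{equation}
and all the integrals converge absolutely.
\end{Lemma}
\begin{proof}
For constant $\beta$ this is the weak formulation. So we may assume that $\beta$ vanishes near
$+\infty$, and we let $\ell\to0$ in \eqref{reg}.

If $s<1$, Lemma \ref{L3} says that $u^{p-1}\lambda$ is integrable on $\{u>k_0\}$. The norm $\tn\Psi$
is bounded: in case (a) by Lemma \ref{L2}, and in case (b) because Lemma \ref{L1} and \eqref{lam} give
$\tn\Psi^p\le C+C\iint_{\{u>k_0\}}u\lambda$, with $p\ge2$. Hence $D\Psi\rightharpoonup D(\eta\beta(w))$
weakly in $L^p(d\sigma\,dt)$. This handles $\cE(v,\Psi)$, and $\cE^{\le k}(\Psi)$ for each fixed $k$.

It remains to see that the upper part is uniformly small. By \eqref{chi}, \eqref{lam}, \eqref{dec} and
Lemma \ref{L2},
$$\int_0^T|\cE^{>k_J}(\Psi)|\,dt\le C\omega_J+C\iint_{\{u>k_J\}}u^{p-1}\lambda .$$
The last term is absent if $s=1$. The term $\omega_J$ is absent in case (b), where \eqref{chi},
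\eqref{lam} and $\a<1$ give directly $\int|\delta\Psi|K(x-y)dy\le C\lambda(x)$. The last term also
bounds $\int|\cE^{>k_J}(\eta\beta(w))|dt$ if $s<1$, and this integral vanishes if $s=1$. Letting
$\ell\to0$ and then $J\to\infty$, we get \eqref{ren}.
\end{proof}

To remove the cutoff we use
$$\phi_n=\min\{1,(2+n^{-1}\log d)_+\},\qquad\eta_n=\phi_n^p .$$

\begin{Lemma}\label{L5}
In both cases $I_n\to0$, where
$$
I_n=\int_0^T\!\!\iint_{\O\times\O}(\delta u)_+^{p-1}|\delta\eta_n|\,d\nu\,dt\ \ (s<1),\qquad
I_n=\iint_{\{u>1\}}|\nabla u|^{p-1}|\nabla\eta_n|\ \ (s=1).
$$
\end{Lemma}
\begin{proof}
Each $I_n$ is finite. Let first $s<1$. The pairs with $|x-y|\ge d(x)/2$ contribute $o(1)$, by
\eqref{B} and dominated convergence. For the other pairs, $|\delta\phi_n|\le C|x-y|/(nd(x))$, and
$\delta\phi_n=0$ if $d(x)\le e^{-2n}/2$. If $\a<1$, they contribute at most
$Cn^{-1}\iint u^{p-1}d^{-\a}$, which settles case (b).

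In case (a), $E_u(k)\le Ck^{1+1/N}$ for $k\ge1$. Since $\a>1$, Lemma \ref{kappa}(3) shows that
$\iint u^{p_1}<\infty$ for some $p_1>p-1$. Let
$$\beta_n(r)=1-(1+r_+/\e_n)^{-1/n},$$
where $\e_n=e^{-\Lambda n}$ if $s<1$, $\e_n=1$ if $s=1$, and $\Lambda$ is a large constant. Apply
\eqref{ren} with $v=0$, $\eta=\eta_n$, $\beta=\beta_n\circ T_k$, and let $k\to\infty$.

If $s<1$, consider the pairs with $u(x)>u(y)$. Those with $y\notin\O$ give a nonnegative term. For the
others, $\delta(\eta_n\beta(u))\ge\bar\phi_n^p\,\delta\beta(u)-|\delta\eta_n|$, where
$\bar\phi_n=\max\{\phi_n(x),\phi_n(y)\}$. By the concavity of $\beta_n$ on $[0,\infty)$,
$$
Q_n:=\int_0^T\!\!\iint_{\O\times\O}(\delta u)_+^p\,\beta_n'(u(x))\,\bar\phi_n^p\,d\nu\,dt\le C+I_n .
$$
If $s=1$, the same bound holds for $Q_n:=\iint|\nabla u|^p\beta_n'(u)\phi_n^p$, because
$\beta_n(r)\le r$ and $\iint_{\{u\le1\}}|\nabla u|^{p-1}u|\nabla\eta_n|\le C/n$ by Hardy's inequality.

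We have $1/\beta_n'(r)\le Cn(r+\e_n)^{1+1/n}$. H\"older's inequality therefore gives
$I_n\le o(1)+CQ_n^{1/p'}J_n^{1/p}$, where
$$J_n=\frac1n\iint_{\{d>e^{-2n}/2\}}(u+\e_n)^{(p-1)(1+1/n)}d^{-\a},$$
the integral being restricted to $\{u>1\}$ if $s=1$. On $\{u\le e^{\Lambda n}\}$ the integrand is at
most $C(u^{p-1}+\e_n^{p-1})d^{-\a}$. For $\Lambda$ large, this part of $J_n$ tends to zero by
\eqref{B}. For large $n$, the remaining part is at most
$Ce^{2\a n-\Lambda n(p_1-p+1)/2}\iint u^{p_1}$, which also tends to zero. Thus
$I_n\le o(1)+o(1)(C+I_n)^{1/p'}$, and $I_n\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{uniq}.}
Use \eqref{ren} with $v=v_j$, $\beta=T_1$ and $\eta=\eta_n$.

If $s<1$, the function $F=A(\delta u)-A(\delta v)$ has the sign of $\delta w$. So
$F\,\delta(\eta_nT_1w)$ is nonnegative when one of the two points is outside $\O$, and it is at least
$-|F||\delta\eta_n|$ on $\O\times\O$. The integral of the latter tends to zero by Lemma \ref{L5},
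applied to $u$ and to $v_j$ with its own data.

If $s=1$, monotonicity shows that the diffusion term is at least
$$-I_n-\frac Cn\iint\big(|\nabla T_1u|+|\nabla v|\big)^{p-1}\frac{T_1u+v}{d},$$
which tends to zero by Lemma \ref{L5} and Hardy's inequality.

In both cases, with $B(r)=\int_0^rT_1$,
$$\int_\O B(u(t)-v_j(t))\,dx\le\|u_0-T_ju_0\|_1+\|f-T_jf\|_1 .$$
Letting $j\to\infty$ gives $u=\bar u$. \qed

\section{Nonuniqueness of weak solutions}\label{s4}

Let $\mathcal C$ be the set of nonnegative $\psi\in C([0,T];L^1(\O))$ with $\psi(0)=u_0$, with the
uniform distance.

\begin{Theorem}\label{non}
Assume that $p\ne2$ and $sp>1$.
\begin{enumerate}
\item $\cS$ is dense in $\mathcal C$.
\item If $sp>1+N(2-p)$ and $g$ is a gauge with $\int_1^\infty g(k)k^{-2-1/N}dk=\infty$, then $\cS_g$
is dense in $\mathcal C$.
\end{enumerate}
\end{Theorem}

Together with Lemma \ref{sola} and Theorem \ref{uniq}, this gives the sharp criterion.

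\begin{Corollary}
Let $p\ne2$ and $sp>\max\{1,1+N(2-p)\}$. For all nonnegative integrable data and every gauge $g$,
$$\cS_g=\{\bar u\}\quad\Longleftrightarrow\quad\int_1^\infty\frac{g(k)}{k^{2+1/N}}\,dk<\infty .$$
\end{Corollary}

In the rest of this section $p\ne2$ and $\a>1$. In particular, $\Phi(h)<\infty$ for every Lipschitz
$h$ with compact support. We first write the operator in divergence form. Put $F_h=A(\nabla h)$ if
$s=1$, and
$$
F_h(z)=\frac12\int_{\ren}\int_0^1A\big(h(z+(1-\mu)\xi)-h(z-\mu\xi)\big)\,\xi K(\xi)\,d\mu\,d\xi
\quad\text{if }s<1 .
$$
Then $\cE(h,\varphi)=\int F_h\cdot\nabla\varphi$, and $F_h$ is the image of $A(Dh)$ under a linear
contraction from $L^1(d\sigma)$ to $L^1(\ren;\ren)$. If $h=HW(\cdot/r)$, then
\begin{equation}\label{scal}
\begin{gathered}
F_h=H^{p-1}r^{1-\a}F_W(\cdot/r),\qquad\Phi(h)=H^{p-1}r^{N+1-\a}\Phi(W),\\
[T_kh]^p=H^pr^{N-\a}[T_{k/H}W]^p .
\end{gathered}
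\end{equation}
Below, $e$ is a unit vector. By rotation invariance, the constants do not depend on it. The hypothesis
$p\ne2$ is used only in the next lemma.

\begin{Lemma}\label{prof}
Let $0<b<p$. There are a Lipschitz function $W\ge0$, supported in $\bar B_1$ with $\int W=1$, and
constants $c_*>0$, $\theta_0<1$, such that
$$
\int F_W\cdot e<0,\qquad\|F_W+c_*We\|_1\le\theta_0c_*,\qquad[T_kW]^p\le C\min\{1,k\}^b\quad(k>0).
$$
\end{Lemma}
\begin{proof}
We first find a compactly supported Lipschitz function $W_0\ge0$ with $\int F_{W_0}\ne0$.

If $s=1$, let $\lambda_0,\dots,\lambda_N$ be the barycentric coordinates of a simplex, and let
$W_0=(\min_i\lambda_i)_+$. Then $\int F_{W_0}$ is a positive multiple of
$\sum_i|\nabla\lambda_i|^{p-2}\nabla\lambda_i$. Up to a factor, the only linear relation between the
$\nabla\lambda_i$ is $\sum_i\nabla\lambda_i=0$. So any simplex for which the $|\nabla\lambda_i|$ are
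not all equal will do.

If $s<1$, then $\int F_h=\frac12\iint A(\delta h)(x-y)\,d\nu$, which vanishes for radial $h$ and its
translates. Take a radial Lipschitz function $0\le\phi\le1$ supported in $B_1$, a vector $\xi$ with
$|\xi|=3$, and $W_0=2\phi+\phi(\cdot-\xi)$. Subtracting the zero contributions of the two bumps, we get
$$
\int F_{W_0}=\iint_{B_1\times B_1}\big[A(2\phi(x)-\phi(y))-A(2\phi(x))+A(\phi(y))\big](x-y-\xi)K(x-y-\xi)\,dxdy .
$$
As $\phi\to\one_{B_1}$, the bracket tends to $2-2^{p-1}\ne0$. Since $(x-y-\xi)\cdot\xi<0$, the integral
is nonzero for a suitable $\phi$.

Rotate $W_0$ so that $\int F_{W_0}\cdot e<0$. For a large open ball $B_R\supset\supp W_0$,
\begin{equation}\label{neg}
\int_{B_R}F_{W_0}\cdot e+\int_{\ren\setminus B_R}|F_{W_0}|<0 .
\end{equation}
Let $W=W_0+\e(R^2-|x|^2)_+^\mu$, where $p(1-1/\mu)=b$. By \eqref{alg}, inequality \eqref{neg} still
holds for $W$ if $\e$ is small. In particular $\int F_W\cdot e<0$. Now $\{W>0\}=B_R$, and for small $k$
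the Lipschitz constant of $T_kW$ is at most $Ck^{1-1/\mu}$. This gives the bound on $[T_kW]$. We
rescale so that $R=1$ and $\int W=1$.

Finally, for integrable $F$ and $h\ge0$, dominated convergence gives
\begin{equation}\label{gain}
\lim_{c\to\infty}\Big(\|F+che\|_1-c\int h\Big)=\int_{\{h>0\}}F\cdot e+\int_{\{h=0\}}|F| .
\end{equation}
For $F=F_W$ and $h=W$ the limit is negative. This provides $c_*$ and $\theta_0$.
\end{proof}

\begin{Lemma}\label{array}
There are $\Lambda\ge2$, $c_{**}>0$ and $\theta_1<1$ with the following property. Let $S$ be a finite
union of nonoverlapping cubes of side $2\Lambda r$ and centers $x_i$, let $c>0$, and put
$$w=\sum_iHW\Big(\frac{\cdot-x_i}r\Big),\qquad H^{p-1}=\frac{c\,r^{\a-1}}{c_{**}} .$$
Then $\|F_w+c\one_Se\|_1\le\theta_1c|S|$ and $\Phi(w)\le Cc|S|$.
\end{Lemma}
\begin{proof}
By \eqref{scal} we may take $r=H=1$, so that $c=c_{**}$. Call the bumps $w_1,\dots,w_n$. The
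difference $A(Dw)-\sum_iA(Dw_i)$ is zero if $s=1$. If $s<1$, it vanishes unless $x$ and $y$ belong to
the supports of two different bumps. So its $L^1(d\sigma)$ norm is at most $C_1n\Lambda^{1-\a}$.

Write $\int F_W\cdot e=-3\gamma<0$. Choose $\Lambda$ so large that
$$C_1\Lambda^{1-\a}+\int_{B_\Lambda}F_W\cdot e+\int_{\ren\setminus B_\Lambda}|F_W|<-2\gamma .$$
By \eqref{gain} with $h=\one_{B_\Lambda}$ and the triangle inequality,
$\|F_w+c_{**}\one_Se\|_1\le c_{**}|S|-n\gamma$ if $c_{**}$ is large. Also $\Phi(w)\le Cn$, and
$|S|=n(2\Lambda)^N$.
\end{proof}

Fix $\theta_2<1$ larger than both $\theta_0$ and $(1+\theta_1)/2$. A \emph{carrier} of mass $m$ and
speed $c$ is a compactly supported Lipschitz function $h\ge0$ such that
\begin{equation}\label{car}
\int h=m,\qquad\|F_h+che\|_1\le\theta_2cm,\qquad\Phi(h)\le C_0cm ,
\end{equation}
where $C_0$ is a large fixed constant. Thus $h(x-cte)$ solves the homogeneous equation up to a flux
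which is smaller, by the factor $\theta_2$, than the flux of the mass it transports.

\begin{Lemma}\label{legs}
Let $m,l,\e>0$. There are finitely many carriers $h_j$, of mass $m$ and speeds $c_j$, supported in
balls $\bar B_{r_j}$, and times $\tau_j>0$, such that
$$\sum_jc_j\tau_j=l,\qquad\sum_j\Big(r_j+\tau_j+\tau_j\int h_j^{p-1}\Big)\le\e,$$
and $\sum_j\tau_j[T_kh_j]^p\le\e$ for $k\le1/\e$. Under the hypotheses of Theorem \ref{non}(2), the
last bound can be replaced by $\sum_j\tau_j[T_kh_j]^p\le\e g(k)$ for all $k\ge1$.
\end{Lemma}
\begin{proof}
For the first assertion one carrier suffices. Let $k=1/\e$ and $r=\e/2$. Take a cube
$Q\subset B_{r/2}$ so small that $H_0=m/(2|Q|)>2k$. Take a Lipschitz function $h_0\ge0$ of mass $m$,
supported in $B_r$ and equal to $H_0$ on $Q$. Given $c$, divide $Q$ into small cubes and apply Lemma
\ref{array} with $cH_0$ in place of $c$. The resulting $w$ is as small as we like in $L^\infty$ if the
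subdivision is fine. For $h=h_0+w$, inequality \eqref{alg} gives, for every $\e'>0$,
$$\|F_h+che\|_1\le\frac{\theta_1cm}2+\frac{cm}2+c\|w\|_1+C\e'cm+C_{\e'}\Phi(h_0).$$
Choose $\e'$ small, then $c$ large, then the subdivision fine. Then $h$ is a carrier of speed $c$,
mass less than $2m$, and $h\le h_0+1$. With $\mu=m/\int h\in(\frac12,1]$, the function $\mu h$ is a
carrier of mass $m$ and speed $\mu^{p-2}c$. Moreover $T_k(\mu h)=T_k(\mu h_0)$, because $w$ is
supported where $\mu h_0>k$. Hence $[T_k(\mu h)]$ and $\int h^{p-1}$ are bounded independently of $c$,
while $\tau=l/(\mu^{p-2}c)\to0$ as $c\to\infty$.

For the second assertion, fix $b\in(1+\frac1N,p)$ in Lemma \ref{prof}, which is possible by
\eqref{pbig}. Let
$$h_j=2^jW(\cdot/r_j),\qquad r_j=(2^{-j}m)^{1/N},\qquad c_j=c_*2^{j(p-2)}r_j^{1-\a}.$$
By \eqref{scal}, $h_j$ is a carrier of mass $m$ and speed $c_j$, and
$$
\frac{[T_kh_j]^p}{c_j}\le Cm^{1-1/N}2^{j(1+1/N)}\min\{1,2^{-j}k\}^b,\qquad
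\frac1{c_j}\int h_j^{p-1}=Cm\,r_j^{\a-1}.
$$
The condition $\a>1+N(2-p)$ says exactly that $c_j\to\infty$.

The series $\sum_jg(2^j)2^{-j(1+1/N)}$ diverges. So for any $j_0$ and $\e'>0$ we can write
$l=\sum_{j=j_0}^{j_1}l_j$ with $0<l_j\le\e'g(2^j)2^{-j(1+1/N)}$. Put $\tau_j=l_j/c_j$. The two
monotonicity properties of $g$ give
$$
\sum_j\tau_j[T_kh_j]^p\le C(m)\e'\Big(\sum_{1\le 2^j\le k}g(2^j)+\sum_{2^j>k}g(2^j)(2^{-j}k)^b\Big)
\le C(m)\e'g(k).
$$
It remains to take $\e'$ small and $j_0$ large.
\end{proof}

Suppose that $u\in L^1(\O_T)$ and $\int_0^T\Phi(u)dt<\infty$. We say that $R\in L^1(\O_T;\ren)$ is a
\emph{defect} of $u$ if the left side of \eqref{weak} equals $\iint R\cdot\nabla\varphi$ for all
$\varphi\in C_c^\infty(\O_T)$.

We need the following fact. If a probability density $\varrho$ and a probability measure $\pi$ are
supported in the same ball of radius $r$, there is a field $R$ such that
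\begin{equation}\label{tr}
\int\varphi\varrho\,dx-\int\varphi\,d\pi=\int R\cdot\nabla\varphi,\qquad\|R\|_1\le2r .
\end{equation}
To see this, write $\varphi(x)-\varphi(y)$ as an integral over $[y,x]$ and integrate against
$\varrho(x)dx\,d\pi(y)$.

Let $n_0$ be a large integer, depending only on $N,s,p$ and fixed in the next proof. An
\emph{elementary field} is a field $R_0=c\,\one_{P\times I}\,e$, where $c>0$, $I\subset(0,T)$ is a
compact interval, and $P$ is a rectangular box with one edge $le$ and the other edges of length
$l/n_0$. We call $a$ and $a'=a+le$ the centers of its end faces, and put $r_0=\sqrt N\,l/n_0$. We
require the closed $r_0$-neighborhood of $[a,a']$ to lie in $\O$.

\begin{Lemma}\label{step}
There are $\theta<1$ and $C$ with the following property. Let $u$ have defect $R$, let $R_0$ be an
elementary field, and let $\e>0$. Then there are Lipschitz functions $z$ and $h\ge0$, compactly
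supported in $\O_T$, such that $u+z+h$ has a defect $R-R_0+R'$ with
$$\|R'\|_1\le\theta\|R_0\|_1,\qquad\|A(D(u+z+h))-A(Du)\|_{L^1(d\sigma dt)}\le C\|R_0\|_1,$$
and
$$
|z|+|\nabla z|\le\e\,t\,d^{p'},\qquad
\sup_t\|h(t)\|_1+|\{t:h(t)\ne0\}|+\iint h^{p-1}d^{-\a}\le\e .
$$
Moreover $E_h(1/\e)\le\e$. Under the hypotheses of Theorem \ref{non}(2) we can have instead
$E_h(k)\le\e g(k)$ for all $k\ge1$.
\end{Lemma}
\begin{proof}
Define $\gamma$ by $\|R_0\|_1=\gamma l|I|$. We shall transport the mass $\gamma|I|$ from $a$ to $a'$ in
$n$ trips, one in each of $n$ equal subintervals of $I$. Each trip carries the mass $m=\gamma|I|/n$.
We choose first $n$ large. Then we take carriers $h_1,\dots,h_J$ from Lemma \ref{legs}, with a
parameter which is small in terms of $n$ and $\e$ and less than $r_0$. Fix a smooth probability
density $\varrho$ supported in $B_{r_0}$, and put
$$h_0=h_{J+1}=m\varrho,\qquad y_0=a,\qquad y_j=y_{j-1}+c_j\tau_je,$$
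so that $y_J=a'$.

During the $i$-th trip a point $y(t)$ stops at $y_0,\dots,y_J$ in turn, and moves from $y_{j-1}$ to
$y_j$ with speed $c_j$. Let $\omega^i_j(t)$ be $0$ before the stop at $y_j$, affine during it, and $1$
after it. Define
\begin{align*}
h&=\sum_{i=1}^n\sum_{j=1}^J(\omega^i_{j-1}-\omega^i_j)(t)\,h_j(x-y(t)),\\
z&=\varrho(x-a)\Big(\gamma|I\cap(0,t)|-m\sum_i\omega^i_0\Big)
-\varrho(x-a')\Big(\gamma|I\cap(0,t)|-m\sum_i\omega^i_J\Big).
\end{align*}
The durations of the stops are chosen last. We make them so short that their contributions to the time
support of $h$, to $\int\Phi(h)dt$, to $\tn h^p$ and to $\iint h^{p-1}$ are as small as needed.

The two coefficients in $z$ vanish outside $I$ and are bounded by $m$, and $\|h(t)\|_1\le m$. Together
with Lemma \ref{legs}, this gives all the bounds which involve $\e$. By \eqref{car},
$$\int_0^T\Phi(h)\,dt\le C\|R_0\|_1,\qquad\|F_h+hy'\|_1\le(\theta_2+n_0^{-1})\|R_0\|_1 .$$

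Differentiating in time, we find
$$
\partial_t(z+h)+\gamma\one_I\big(\varrho(\cdot-a')-\varrho(\cdot-a)\big)
=-y'\cdot\nabla h+\sum_{i=1}^n\sum_{j=0}^J(\omega^i_j)'\,(h_{j+1}-h_j)(\cdot-y_j).
$$
By \eqref{tr}, the double sum is the divergence of a field of norm at most
$Cnmr_0\le C\|R_0\|_1/n_0$. For $t\in I$, $\int R_0\cdot\nabla\varphi\,dx$ is $\gamma$ times the
difference of the averages of $\varphi$ over the two end faces of $P$. By \eqref{tr} again,
$-\operatorname{div}R_0$ differs from $\gamma\one_I(\varrho(\cdot-a')-\varrho(\cdot-a))$ by the
divergence of a field of norm at most $C\|R_0\|_1/n_0$. Therefore $R-R_0+R'$ is a defect of $u+z+h$,
with
$$R'=(F_h+hy')+(F_{u+z+h}-F_u-F_h)+R'',\qquad\|R''\|_1\le C\|R_0\|_1/n_0 .$$

Let $I_h=\{t:h(t)\ne0\}$. We apply \eqref{alg} with $\xi=Dh$ for $t\in I_h$, and with $\xi=Du$ for
$t\notin I_h$. This gives, for every $\e'>0$,
\begin{multline*}
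\|A(D(u+z+h))-A(Du)-A(Dh)\|_1\\
\le\e'\int_0^T\big(\Phi(u)+\Phi(h)\big)dt+C_{\e'}\Big(\int_0^T\Phi(z)\,dt+\int_{I_h}\Phi(u)\,dt\Big).
\end{multline*}
The right side is at most $\|R_0\|_1/n_0$ if we take $\e'$ small, then $n$ large and $|I_h|$ small.
Hence $\|R'\|_1\le(\theta_2+C/n_0)\|R_0\|_1$, with $C=C(N)$. We fix $n_0$ so that
$\theta=\theta_2+C/n_0<1$. The bound on $A(D(u+z+h))-A(Du)$ follows as well.
\end{proof}

\noindent{\bf Proof of Theorem \ref{non}.}
Every element of $\mathcal C$ can be approximated by functions
$$u^0=\omega(t)\bar u+\psi+\e\,t\,d^{p'},$$
where $0\le\omega\le1$ is a smooth cutoff equal to $1$ near $t=0$,
$0\le\psi\in C_c^\infty(\O\times(0,T])$, and $\e>0$ is as small as we wish. Such a function has a
defect, because $\bar u$ is a weak solution and every element of $L^1(\O_T)$ is the $x_1$-derivative
of an element of $L^1(\O_T)$.

Any nonzero defect $R$ can be approximated in $L^1$ by finite sums of elementary fields with
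nonoverlapping supports. Indeed, approximate $R$ by a step function, and fill each of its cells, up to
a small set, with small boxes. Applying Lemma \ref{step} to these fields one after another, we obtain
a function with a defect of norm at most $\frac{1+\theta}2\|R\|_1$. The successive changes of $A(Du)$
have total $L^1$ norm at most $C\|R\|_1$.

We repeat this procedure, starting from $u^0$. In the $i$-th application of Lemma \ref{step} overall
we use the parameter $2^{-i}\e$, and we call the perturbations $z^i,h^i$. Put
$$u=\omega\bar u+\psi^*+\sum_ih^i,\qquad\psi^*=\psi+\e\,t\,d^{p'}+\sum_iz^i .$$
The series converge in $C([0,T];L^1(\O))$, $u(0)=u_0$, and $\sup_t\|u-u^0\|_1\le C\e$. The function
$\psi^*$ is Lipschitz in $x$, uniformly in $t$, and $0\le\psi^*\le Cd^{p'}$. In particular $u\ge0$.
By \eqref{sub} and Lemma \ref{sola},
$$E_u(k)^{1/p}\le Ck^{1/p}+C+\sum_iE_{h^i}(k)^{1/p}.$$
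Here we used $E_{\omega\bar u}(k)\le Ck$. This holds because
$[T_k(\omega\bar u)]=\omega[T_{k/\omega}\bar u]$, so that the times at which
$2^{-j-1}<\omega\le2^{-j}$ contribute at most $2^{-jp}E_{\bar u}(2^{j+1}k)\le C2^{-j(p-1)}k$.
Thus $E_u(k)$ is finite for each $k$ in case (1), and at most $Cg(k)$ for $k\ge1$ in case (2).

For a.e. $t$ only finitely many $h^i(t)$ are nonzero. So, if $u^i$ denote the partial sums,
$Du^i\to Du$ a.e. The sequence $A(Du^i)$ is Cauchy in $L^1(d\sigma\,dt)$, and at the ends of the stages
the defects tend to zero. Hence $u$ is a weak solution.

Finally, $\tilde u=\psi^*+\sum_ih^i$ satisfies $\iint\tilde u^{p-1}d^{-\a}<\infty$, and
$u\le2\max\{\bar u,\tilde u\}$. So \eqref{B} for $u$ follows from \eqref{B} for $\bar u$. \qed

\section{Further results.}\label{s5}

\subsection{The stationary problem}
The same bumps give stationary counterexamples. For $s=1$, part (1) below shows that the entropy
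condition cannot be dropped from the uniqueness theorem of \cite{B6}, even for the $p$-Laplacian in a
ball with zero data. Part (2) is a nonlocal counterpart of the theorem of \cite{CT}. It shows that
Weyl's lemma and the maximum principle fail for H\"older continuous distributional solutions.

\begin{Theorem}
Let $p\ne2$, $sp>1$ and $0\le\psi\in C_c^\infty(\O)$. In each of the following cases there is a
function $u\ge\psi$, finite a.e. and vanishing outside $\O$, with $\Phi(u)<\infty$ and
$$\cE(u,\varphi)=0\quad\text{for all }\varphi\in C_c^\infty(\O),$$
which has the stated regularity:
\begin{enumerate}
\item if $sp<N-1$, then $T_ku\in W^{s,p}_0(\O)$ for all $k>0$;
\item if $s<1$, then $u\in C^{0,\mu}(\ren)$ for all $\mu<\frac{sp-1}{p-1}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We run the previous iteration without the time variable, starting from $\psi$ with defect $F_\psi$.
It suffices to replace Lemma \ref{step}. Let $R_0=c\one_Pe$ be an elementary field.

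For (2), tile $P$ by cubes of side $2\Lambda r$, and let $w$ be given by Lemma \ref{array}. Then
$$\|w\|_{C^{0,\mu}}\le Cr^{\frac{\a-1}{p-1}-\mu}\to0\quad\text{as }r\to0 .$$

For (1), let $S$ be a row of $l/(2\Lambda r)$ cubes of side $2\Lambda r$ with axis $[a,a']$, and define
$c'$ by $c'|S|=c|P|$. Comparing the averages over the end faces by means of \eqref{tr}, we see that
$R_0$ and $c'\one_Se$ have the same divergence, up to that of a field of norm at most
$C\|R_0\|_1/n_0$. Let $w$ be given by Lemma \ref{array} for $S$ and $c'$. Its height satisfies
$H^{p-1}\asymp r^{\a-N}$. The bumps are nonnegative and have disjoint supports, so $[T_kw]^p$ is at
most the sum of their truncated energies. By \eqref{scal} and Lemma \ref{prof},
$$[T_kw]^p\le Ck^bH^{p-b}r^{N-1-\a}.$$
As $\a<N-1$, this tends to zero with $r$, provided that $b$ was fixed close enough to $p$.

In both cases $\Phi(w)\le C\|R_0\|_1$, and $Dw\to0$ a.e. as $r\to0$. We argue as in the Brezis--Lieb
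lemma \cite{BL}. By \eqref{alg},
$$\big(|A(Du+Dw)-A(Du)-A(Dw)|-\e|Dw|^{p-1}\big)_+\le C_\e|Du|^{p-1}.$$
Dominated convergence then shows that $A(Du+Dw)-A(Du)-A(Dw)\to0$ in $L^1(d\sigma)$. Thus, for $n_0$
large and $r$ small, adding $w$ to the current function $u$ replaces $R_0$ by a field of norm at most
$\theta\|R_0\|_1$, with $\theta<1$ fixed. It changes $A(Du)$ by at most $C\|R_0\|_1$ in $L^1$.

Let $w^i\ge0$ be the $i$-th perturbation. In case (1) we require $|\supp w^i|+[T_iw^i]\le2^{-i}$. In
case (2) we require $\|w^i\|_{C^{0,\mu_i}}\le2^{-i}$, where $\mu_i\uparrow\frac{\a-1}{p-1}$. Then
$u=\psi+\sum_iw^i$ has the stated regularity, by \eqref{sub} in case (1). The derivatives $D$ of the
partial sums converge a.e. to $Du$, and we pass to the limit as before.
\end{proof}

\subsection{Cases that remain open}
For $p>2$, Theorems \ref{uniq} and \ref{non} settle the uniqueness question for every $s\in(0,1]$
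except $s=1/p$. We do not treat $sp=1$, nor $sp<1$ with $p<2$. For $1<sp\le1+N(2-p)$ we prove that
$\cS$ is not a uniqueness class, but we do not identify the critical growth. The sign condition
$u\ge0$ in \eqref{P} is used throughout Section \ref{s3}. Finally, the SOLA satisfies further
fractional Sobolev estimates \cite{AABP}, which we do not claim for the solutions of Section \ref{s4}.

\end{document}
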